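\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[T1]{fontenc}
\usepackage[a4paper,total={16cm,23cm}]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\setlist[enumerate,1]{label={\textup{(\roman*)}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathcal{R}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Im}

\begin{document}

\title[A short proof of ergodicity for composition operators]{A short proof of mean and pointwise ergodicity for composition operators on rearrangement-invariant spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

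\begin{abstract}
Kalmes and Pe\v{s}a proved that composition operators with power-measure-bounded symbols are mean ergodic on a large class of rearrangement-invariant Banach function spaces. The Ces\`aro means converge in a locally convex topology $\xi$, and in norm for functions of absolutely continuous norm. We give a short proof of the full theorem. The means converge in $L^2$, hence in $L^1+L^\infty$. A layer-cake formula then makes $\xi$-convergence an instance of Lebesgue's dominated convergence theorem, and one elementary estimate gives norm convergence. Neither the completeness of $\xi$ nor its dual space is needed. We also give a short proof of the accompanying pointwise theorem, without the assumption of absolutely continuous norm.

\medskip
\noindent Keywords: rearrangement-invariant space, composition operator, mean ergodic theorem, pointwise ergodic theorem.

\medskip
\noindent MSC 2020: 47A35, 47B33, 46E30.
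\end{abstract}

\maketitle

\section{Introduction}

A continuous linear operator $S$ on a locally convex space is called \emph{mean ergodic} if its Ces\`aro means
\[
M_n=M_n(S)=\frac1n\sum_{i=0}^{n-1}S^i
\]
converge at each point of the space. By classical work of von Neumann, Riesz, Kakutani, Yosida and Lorch, all power-bounded operators on reflexive Banach spaces have this property; see \cite{Krengel}.

On non-reflexive rearrangement-invariant (r.i.) spaces, the question has been studied mainly for operators that contract both $L^1$ and $L^\infty$. Yeadon \cite[Theorem~4.2]{Yeadon} proved norm convergence for positive operators of this kind, even in the non-commutative setting. Chilin and Litvinov \cite{CL} characterised the fully symmetric spaces on which all such contractions are mean ergodic, and Sukochev and Veksler \cite{SV} examined non-separable spaces.

Kalmes and Pe\v{s}a \cite{KP} considered composition operators $T_\phi f=f\circ\phi$ that need not be contractions. They call a measurable self-map $\phi$ of a measure space $(\R,\mu)$ \emph{power-measure-bounded} if, for some constant $A\geq1$,
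\begin{equation}\label{eq:pmb}
\mu(\phi^{-n}(E))\leq A\mu(E)\qquad\text{for all } n\geq 0 \text{ and all measurable } E\subseteq\R.
\end{equation}
An r.i.\ Banach function space $X$ has the \emph{(ACR) property} if the non-increasing rearrangement $f^*$ of each $f\in X$ tends to zero at infinity. The topology $\xi$ on $X$ is generated by the seminorms
\begin{equation}\label{eq:seminorm}
|f|_g=\int_0^\infty f^*(t)g^*(t)\,dt,\qquad g\in X',
\end{equation}
where $X'$ is the associate space. We write $X_a$ for the set of functions of absolutely continuous norm in $X$. The following statement comprises the main theorem of \cite{KP}, Theorem~1.1 there, and its full versions, Theorems~5.3 and~5.8.

\begin{theorem}[Kalmes--Pe\v{s}a]\label{thm:mean}
Let $(\R,\mu)$ be $\sigma$-finite and resonant, and let $\phi$ be power-measure-bounded. Let $X$ be an r.i.\ Banach function space such that $X$ and $X'$ have the (ACR) property; for $X$ this is automatic if $X=X_a$. Then there is a positive linear operator $T\colon X\to X$ with the following properties.
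\begin{enumerate}
\item\label{it:xi} $M_n(T_\phi)f\to Tf$ in $(X,\xi)$ for every $f\in X$.
\item\label{it:norm} If $f\in X_a$, then $Tf\in X_a$ and $\|M_n(T_\phi)f-Tf\|_X\to0$.
\item\label{it:proj} $T$ is a projection onto $\Ker(I-T_\phi)$, and $I-T$ is a projection onto $\overline{\Ran(I-T_\phi)}^{\,\xi}$, so
\[
X=\Ker(I-T_\phi)\oplus\overline{\Ran(I-T_\phi)}^{\,\xi}.
\]
If $X=X_a$, this closure equals the norm closure.
\item\label{it:dual} $T_\phi$ and $T$ have associate operators $T_\phi'$ and $T'$ on $X'$, and \ref{it:xi}--\ref{it:proj} also hold for $X'$, $T'_\phi$, $T'$ in place of $X$, $T_\phi$, $T$.
\item\label{it:cont} $T$ and $T'$ are continuous in the norm topologies, in the topologies $\xi$, and in the weak topologies $\sigma(X,X')$ and $\sigma(X',X)$, respectively.
\end{enumerate}
\end{theorem}

The proof in \cite{KP} carries Lorch's argument over to $(X,\xi)$. It requires showing that this space is complete and that its dual is $X'$. It also uses representation spaces, dilation operators, and a theorem on the inheritance of absolute continuity under majorisation. The proof below needs none of these. Its key is the identity
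\[
|h|_g=\int_0^\infty K\bigl(\mu(\{|g|>s\}),h\bigr)\,ds,\qquad\text{where } K(t,h)=\int_0^t h^*(\tau)\,d\tau .
\]
Take $h=M_nf-Tf$. The (ACR) property of $X$ lets us approximate $f$ by functions in $L^2$, which gives $K(t,h)\to0$ for each finite $t$. The (ACR) property of $X'$ says that only finite values of $t$ occur in the integral. Since $K(t,h)\leq 2AK(t,f)$, dominated convergence yields \ref{it:xi}. The same argument applies to $T_\phi'$.

Our second result contains the pointwise theorems of \cite[Theorems~1.2 and~6.8]{KP}, where convergence is obtained for $f\in X_a$.

\begin{theorem}\label{thm:pointwise}
Let $(\R,\mu)$ and $\phi$ be as in Theorem~\ref{thm:mean}, and suppose that one of the following holds:
\begin{enumerate}[label=\textup{(I\arabic*)}]
\item\label{I1} $\mu(\phi^{-1}(E))\leq\mu(E)$ for all measurable $E$;
\item\label{I2} there is $c>0$ with $\mu(\phi^{-n}(E))\geq c\mu(E)$ for all $n\geq0$ and all measurable $E$.
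\end{enumerate}
Then $M_n(T_\phi)f$ converges $\mu$-a.e.\ whenever $f\in L^1+L^\infty$ and $f^*$ tends to zero at infinity. For $X$ and $T$ as in Theorem~\ref{thm:mean}, we have $M_n(T_\phi)f\to Tf$ $\mu$-a.e.\ for every $f\in X$.
\end{theorem}

Several ingredients come from earlier work. The closest is \cite[Section~4]{CL}, where the passage from $L^2$ to $L^1+L^\infty$ is made for contractions. Norm convergence is then deduced there from a result of Dodds, Dodds and Sukochev \cite[Proposition~2.2]{DDS}. In its place we prove the elementary Lemma~\ref{lem:norm}, which rests on the same two properties of characteristic functions as Yeadon's theorem. The layer-cake identity is the one behind Hardy's lemma. The maximal inequality is proved by the argument of Garsia \cite{Garsia}, and under \ref{I1} Theorem~\ref{thm:pointwise} follows from \cite[Theorem~3.1]{CL}. Our contribution is the reduction of $\xi$-convergence to dominated convergence, and the resulting direct proof of all of Theorem~\ref{thm:mean}. No result of \cite{KP}, \cite{CL}, \cite{DDS} or \cite{Yeadon} is used.

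Section~\ref{sec:prelim} recalls the textbook facts we need. Section~\ref{sec:comp} treats $T_\phi$ and its associate operator, and Section~\ref{sec:conv} gives one convergence criterion for $\xi$ and one for the norm. Theorems~\ref{thm:mean} and~\ref{thm:pointwise} are proved in Sections~\ref{sec:mean} and~\ref{sec:pointwise}.

\section{Preliminaries}\label{sec:prelim}

Our reference for this section is \cite{BS}. Throughout, $(\R,\mu)$ is $\sigma$-finite and resonant. Resonance is equivalent to $\mu$ being either non-atomic or completely atomic with atoms of equal measure \cite[Chapter~2, Theorem~2.7]{BS}. We fix sets $\R_k\uparrow\R$ of finite positive measure. Functions are measurable, complex-valued, and identified if they agree a.e. Simple functions are understood to vanish outside a set of finite measure.

\subsection{Non-increasing rearrangement}

Put $f_*(s)=\mu(\{|f|>s\})$ and $f^*(t)=\inf\{s\geq0;\ f_*(s)\leq t\}$. Then $f^*(t)>s$ if and only if $t<f_*(s)$. In particular, $f^*$ tends to zero at infinity if and only if $f_*(s)<\infty$ for all $s>0$. We denote by $Z$ the linear space of all $f\in L^1+L^\infty$ with this property. For $0\leq t\leq\infty$ let $K(t,f)=\int_0^tf^*(\tau)\,d\tau$.

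\begin{theorem}[{\cite[Chapter~2, Theorem~6.2]{BS}}]\label{thm:K}
For $f\in L^1+L^\infty$ and $0<t<\infty$,
\[
K(t,f)=\inf\{\|u\|_1+t\|v\|_\infty;\ f=u+v\}.
\]
\end{theorem}

Thus the functionals $K(t,\cdot)$, $0<t<\infty$, are equivalent norms on the Banach space $L^1+L^\infty$.

\begin{lemma}\label{lem:cake}
For all $f$ and $g$, the quantity $|f|_g$ defined by \eqref{eq:seminorm} satisfies
\begin{equation}\label{eq:cake}
|f|_g=\int_0^\infty K(g_*(s),f)\,ds.
\end{equation}
\end{lemma}

\begin{proof}
Insert $g^*(t)=\int_0^\infty\chi_{[0,g_*(s))}(t)\,ds$ into \eqref{eq:seminorm} and apply Tonelli's theorem.
\end{proof}

\subsection{Banach function spaces and associate spaces}

An \emph{r.i.\ Banach function space} $X$ consists of the functions on which a given $[0,\infty]$-valued norm $\|\cdot\|_X$ is finite. The norm depends only on $f^*$, is monotone in $|f|$, and has the Fatou property: $0\leq f_n\uparrow f$ implies $\|f_n\|_X\uparrow\|f\|_X$. Moreover, if $\mu(E)<\infty$, then $\chi_E\in X$ and $\int_E|f|\,d\mu\leq C_E\|f\|_X$. The \emph{associate space} $X'$ is given by the norm $\|g\|_{X'}=\sup\{\int|fg|\,d\mu;\ \|f\|_X\leq1\}$. Operators $S$ on $X$ and $S'$ on $X'$ are \emph{associate} if $\int (Sf)g\,d\mu=\int f\,S'g\,d\mu$ for all $f\in X$ and $g\in X'$.

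\begin{theorem}[{\cite[Chapter~1, Section~2; Chapter~2, Theorems~2.2 and~6.6, Proposition~4.2]{BS}}]\label{thm:dual}
Let $X$ be an r.i.\ Banach function space. Then so is $X'$, and $X''=X\subseteq L^1+L^\infty$. For all $f$ and $g$,
\begin{equation}\label{eq:dual}
\int_\R|fg|\,d\mu\leq|f|_g\qquad\text{and}\qquad\|f\|_X=\sup_{\|g\|_{X'}\leq1}|f|_g .
\end{equation}
\end{theorem}

By \eqref{eq:cake} and \eqref{eq:dual}, each $|\cdot|_g$ with $g\in X'$ is a seminorm on $X$, and $\xi$ is a Hausdorff topology between $\sigma(X,X')$ and the norm topology. The same two formulas give the Hardy--Littlewood--P\'olya principle.

\begin{corollary}\label{cor:HLP}
If $K(t,h)\leq C K(t,f)$ for all $0<t<\infty$, then $|h|_g\leq C|f|_g$ for every $g$, and $\|h\|_X\leq C\|f\|_X$ for every r.i.\ Banach function space $X$.
\end{corollary}

In particular, $h^*\leq f^*$ implies $\|h\|_X\leq\|f\|_X$.

\subsection{Absolute continuity of the norm}

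A function $f\in X$ belongs to $X_a$ if $\|f\chi_{E_n}\|_X\to0$ whenever $\chi_{E_n}\to0$ a.e. By the triangle inequality, $X_a$ is a norm-closed subspace of $X$. For $f\in L^1+L^\infty$ we use the truncations
\[
f_k=f\chi_{\R_k\cap\{|f|\leq k\}}\in L^1\cap L^\infty .
\]

\begin{lemma}\label{lem:trunc}
\begin{enumerate}
\item If $f\in Z$, then $f_k\to f$ in $L^1+L^\infty$.
\item If $f\in X_a$, then $f_k\to f$ in $X$, and $f\in Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $\varepsilon>0$, we have $K(1,f-f_k)\leq\varepsilon+\int_{\{|f|>\varepsilon\}}|f-f_k|\,d\mu$. The set $\{|f|>\varepsilon\}$ has finite measure, so $f$ is integrable over it and the integral tends to zero.

(ii) The convergence follows from the definition of $X_a$. If $f_*(s)=\infty$ for some $s>0$, then $(f-f_k)^*\geq s$ everywhere. Hence $\|f-f_k\|_X\geq s\|\chi_\R\|_X>0$ for all $k$, a contradiction.
\end{proof}

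\section{Composition operators and their associate operators}\label{sec:comp}

\begin{definition}
A linear operator $S$ on $L^1+L^\infty$ is \emph{admissible} with constant $A$ if $\|S^nf\|_p\leq A\|f\|_p$ for all $n\geq0$, $p\in\{1,2,\infty\}$ and $f\in L^p$.
\end{definition}

For such an operator, Theorem~\ref{thm:K} gives
\begin{equation}\label{eq:Kbound}
K(t,S^nf)\leq AK(t,f)\qquad\text{and hence}\qquad K(t,M_nf)\leq AK(t,f).
\end{equation}
By Corollary~\ref{cor:HLP}, $S$ is power-bounded on every r.i.\ Banach function space.

\begin{proposition}\label{prop:comp}
If $\phi$ satisfies \eqref{eq:pmb}, then $T_\phi$ is admissible with constant $A$. There is a positive operator $T_\phi'$, admissible with the same constant, such that for every r.i.\ Banach function space $X$
\begin{equation}\label{eq:assoc}
\int_\R(T_\phi f)g\,d\mu=\int_\R f\,T_\phi'g\,d\mu,\qquad f\in X,\ g\in X'.
\end{equation}
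\end{proposition}

\begin{proof}
By \eqref{eq:pmb}, $T_\phi$ respects equality a.e.\ and $(T_\phi^nf)_*\leq Af_*$. Hence $\|T_\phi^nf\|_p\leq A\|f\|_p$ for $1\leq p\leq\infty$.

For $0\leq g\in L^1+L^\infty$, the measure $E\mapsto\int_{\phi^{-1}(E)}g\,d\mu$ vanishes on null sets and is finite on sets of finite measure. Let $T'_\phi g$ be its Radon--Nikodym derivative, and extend $T'_\phi$ linearly. Then \eqref{eq:assoc} holds for simple $f$ and all $g\in L^1+L^\infty$. The converse of H\"older's inequality shows that $T'_\phi$ is bounded on each $L^p$, so it maps $L^1+L^\infty$ into itself. As $T_\phi$ preserves simple functions, we may iterate \eqref{eq:assoc}, and the same reasoning gives $\|(T'_\phi)^ng\|_p\leq A\|g\|_p$.

Finally, let $f\in X$ and $g\in X'$. Then $T_\phi f\in X$ and $T'_\phi g\in X'$, so both integrands in \eqref{eq:assoc} are integrable. Approximate $f$ a.e.\ by simple functions of modulus at most $|f|$ and use dominated convergence on both sides.
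\end{proof}

\section{Convergence in r.i.\ Banach function spaces}\label{sec:conv}

In this section $X$ is an r.i.\ Banach function space such that $X'$ has the (ACR) property.

\begin{lemma}\label{lem:xi}
Let $f\in X$. If $h_n\to0$ in $L^1+L^\infty$ and $K(t,h_n)\leq K(t,f)$ for all $n$ and $t$, then $h_n\to0$ in $(X,\xi)$.
\end{lemma}

\begin{proof}
Let $g\in X'$. For each $s>0$ we have $g_*(s)<\infty$, so $K(g_*(s),h_n)\to0$. These functions of $s$ are dominated by $K(g_*(s),f)$, whose integral is $|f|_g<\infty$. By \eqref{eq:cake} and dominated convergence, $|h_n|_g\to0$.
\end{proof}

\begin{lemma}\label{lem:norm}
Suppose that $X_a\neq\{0\}$. If $(h_n)$ is bounded in $L^1$ and in $L^\infty$ and tends to zero in $L^2$, then $\|h_n\|_X\to0$. In particular, $L^1\cap L^\infty\subseteq X_a$.
\end{lemma}

\begin{proof}
We may assume that $\|h_n\|_1\leq1$ and $\|h_n\|_\infty\leq1$. Fix $\varepsilon>0$, and put $F_n=\{|h_n|>\varepsilon\}$ and $u_n=h_n\chi_{\R\setminus F_n}$. Then $|h_n|\leq\chi_{F_n}+|u_n|$ and $\mu(F_n)\to0$.

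We first show that $\|\chi_{F_n}\|_X\to0$. In the atomic case, $F_n$ is null for large $n$. In the non-atomic case, choose $f\in X_a$ with $\mu(\{|f|>1\})>0$, and decreasing sets $G_j\subseteq\{|f|>1\}$ with $0<\mu(G_j)\to0$. For each $j$ we eventually have $\mu(F_n)\leq\mu(G_j)$. Hence $\limsup_n\|\chi_{F_n}\|_X\leq\|f\chi_{G_j}\|_X$, which tends to zero as $j\to\infty$.

If $\mu(\R)<\infty$, then $\|u_n\|_X\leq\varepsilon\|\chi_\R\|_X$, and we are done. Otherwise, put $t=\mu(\R_k)$ and let $\|g\|_{X'}\leq1$. From $g^*(t)\chi_{\R_k}^*\leq g^*$ we get $g^*(t)\leq1/\|\chi_{\R_k}\|_{X'}$. Splitting the integral \eqref{eq:seminorm} at $t$ gives
\[
|u_n|_g\leq\varepsilon\,|\chi_{\R_k}|_g+g^*(t)\|u_n\|_1\leq\varepsilon\|\chi_{\R_k}\|_X+\frac1{\|\chi_{\R_k}\|_{X'}} .
\]
By \eqref{eq:dual}, the right-hand side bounds $\|u_n\|_X$, and hence $\limsup_n\|h_n\|_X$. Let $\varepsilon\to0$ and then $k\to\infty$. The bound tends to zero, because $\|\chi_{\R_k}\|_{X'}\uparrow\|\chi_\R\|_{X'}=\infty$ by the Fatou and (ACR) properties of $X'$.

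For the last claim, take $h_n=h\chi_{E_n}$ with $h\in L^1\cap L^\infty$ and $\chi_{E_n}\to0$ a.e.
\end{proof}

\section{Mean ergodicity on r.i.\ Banach function spaces}\label{sec:mean}

Let $S$ be admissible with constant $A$, and let $M_n=M_n(S)$. We use the identities
\begin{equation}\label{eq:alg}
(I-S)M_n=M_n(I-S)=\frac{I-S^n}{n},\qquad I-M_n=(I-S)\,\frac1n\sum_{0\leq j<i<n}S^j .
\end{equation}
The first step does not involve $X$. We include the classical argument in $L^2$ for completeness.

\begin{proposition}\label{prop:P}
For every $f\in Z$, the limit $Pf=\lim_nM_nf$ exists in $L^1+L^\infty$. It satisfies $SPf=Pf$ and
\begin{equation}\label{eq:Pbound}
K(t,Pf)\leq AK(t,f),\qquad 0<t<\infty.
\end{equation}
If $f\in L^2$, the convergence also holds in $L^2$.
\end{proposition}

\begin{proof}
Let $f\in L^2$, and let $u$ be the weak limit of a subsequence of the bounded sequence $(M_nf)$ in $L^2$. By \eqref{eq:alg}, $Su=u$, and $f-u$ lies in the weak closure of $(I-S)L^2$, which is its norm closure. The uniformly bounded operators $M_n$ tend to zero on $(I-S)L^2$, hence on this closure. Thus $M_nf=u+M_n(f-u)\to u$ in $L^2$. Since $K(1,\cdot)\leq\|\cdot\|_2$, the convergence also holds in $L^1+L^\infty$.

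For $f\in Z$, apply this to the truncations $f_k\in L^2$. By \eqref{eq:Kbound} and Lemma~\ref{lem:trunc},
\[
\limsup_{m,n\to\infty}K(1,M_mf-M_nf)\leq2AK(1,f-f_k)\to0\qquad\text{as } k\to\infty.
\]
So $Pf$ exists. Its two properties follow by passing to the limit in \eqref{eq:alg} and \eqref{eq:Kbound}.
\end{proof}

\begin{theorem}\label{thm:general}
Let $X$ be an r.i.\ Banach function space such that $X$ and $X'$ have the (ACR) property. Then $P$ maps $X$ into itself and is continuous in the norm topology and in $\xi$. Statements \ref{it:xi}--\ref{it:proj} of Theorem~\ref{thm:mean} hold with $S$ and $P$ in place of $T_\phi$ and $T$.
\end{theorem}

\begin{proof}
We have $X\subseteq Z$. By \eqref{eq:Pbound} and Corollary~\ref{cor:HLP}, $\|Pf\|_X\leq A\|f\|_X$ and $|Pf|_g\leq A|f|_g$ for $f\in X$ and $g\in X'$. This proves the first assertion.

\ref{it:xi} The functions $h_n=M_nf-Pf$ tend to zero in $L^1+L^\infty$ and satisfy $K(t,h_n)\leq K(t,2Af)$. Apply Lemma~\ref{lem:xi}.

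\ref{it:norm} Let $0\neq f\in X_a$. By \eqref{eq:Pbound} and Corollary~\ref{cor:HLP}, $Pf_k\in L^1\cap L^\infty$. For fixed $k$, the sequence $M_nf_k-Pf_k$ is therefore bounded in $L^1$ and in $L^\infty$, and it tends to zero in $L^2$. By Lemma~\ref{lem:norm}, it tends to zero in $X$. Lemma~\ref{lem:trunc} now gives
\[
\limsup_{n\to\infty}\|M_nf-Pf\|_X\leq2A\|f-f_k\|_X\to0\qquad\text{as } k\to\infty.
\]
Moreover, $Pf_k\in X_a$ by Lemma~\ref{lem:norm}, and $Pf_k\to Pf$ in $X$. Hence $Pf\in X_a$.

\ref{it:proj} We have $SPf=Pf$, and $Pf=f$ if $Sf=f$. So $P$ projects $X$ onto $\Ker(I-S)$, and $I-P$ projects $X$ onto $\Ker P$. The subspace $\Ker P$ is $\xi$-closed, and it contains $(I-S)X$ by \eqref{eq:alg}. Conversely, if $Pf=0$, then $f$ is the $\xi$-limit of the functions $f-M_nf\in(I-S)X$. Thus $\Ker P$ is the $\xi$-closure of $(I-S)X$. If $X=X_a$, the last limit holds in norm by \ref{it:norm}, so $\Ker P$ is also the norm closure.
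\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
If $X=X_a$, then $X$ has the (ACR) property by Lemma~\ref{lem:trunc}. By Proposition~\ref{prop:comp} and $X''=X$, Theorem~\ref{thm:general} applies both to $T_\phi$ on $X$ and to $T'_\phi$ on $X'$. Call the limit operators $T$ and $T'$. This gives \ref{it:xi}--\ref{it:proj} for both operators, and their continuity in norm and in $\xi$.

Since $\xi$-convergence implies weak convergence, \eqref{eq:assoc} yields, for $f\in X$ and $g\in X'$,
\[
\int_\R(Tf)g\,d\mu=\lim_n\int_\R\bigl(M_n(T_\phi)f\bigr)g\,d\mu=\lim_n\int_\R f\,M_n(T'_\phi)g\,d\mu=\int_\R f\,T'g\,d\mu .
\]
Hence $T$ and $T'$ are associate, and therefore continuous in $\sigma(X,X')$ and $\sigma(X',X)$. Taking $f\geq0$ and $g=\chi_E$ with $\mu(E)<\infty$ in the first equality shows that $T$ is positive.
\end{proof}

\section{Pointwise ergodicity}\label{sec:pointwise}

Let $\phi$ satisfy \eqref{eq:pmb} and one of \ref{I1} and \ref{I2}. From now on $M_n=M_n(T_\phi)$, and $P$ is the corresponding operator from Proposition~\ref{prop:P}.

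\subsection{A maximal inequality}

A single pointwise inequality covers both conditions.

\begin{lemma}\label{lem:max}
Put $B=1$ under \ref{I1} and $B=A/c$ under \ref{I2}. For $0\leq h\in L^1$ and $s>0$,
\[
s\,\mu\bigl(\{\textstyle\sup_nM_nh>s\}\bigr)\leq B\|h\|_1 .
\]
\end{lemma}

\begin{proof}
Fix $N$, and put
\[
F=\max_{0\leq n\leq N}\sum_{i=0}^{n-1}(T_\phi^ih-s),\qquad E=\{F>0\}=\Bigl\{\max_{1\leq n\leq N}M_nh>s\Bigr\}.
\]
Then $0\leq F\leq NM_Nh$, so $F\in L^1$. On $E$ the maximum is attained at some $n\geq1$, which gives $F\leq h-s+T_\phi F$ there. Outside $E$ we have $F=0$. Hence
\begin{equation}\label{eq:garsia}
s\chi_E\leq h+T_\phi F-F .
\end{equation}
Under \ref{I1}, integration gives $s\mu(E)\leq\|h\|_1$. Under \ref{I2}, apply $M_J$ to \eqref{eq:garsia} before integrating. By \eqref{eq:alg}, this gives
\[
sc\mu(E)\leq A\|h\|_1+\frac AJ\|F\|_1 ,
\]
and we let $J\to\infty$. In both cases, letting $N\to\infty$ completes the proof.
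\end{proof}

\subsection{Almost everywhere convergence}

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
Let $f\in Z$ and $0<\delta<s$. By Proposition~\ref{prop:P} and \eqref{eq:alg}, $f-Pf$ lies in the closure of the range of $I-T_\phi$ in $L^1+L^\infty$. Since $L^\infty$ is dense in $L^1+L^\infty$, we can write
\[
f=Pf+(v-T_\phi v)+r_1+r_2,\qquad v\in L^\infty,\quad\|r_1\|_1+\|r_2\|_\infty<\delta .
\]
As $Pf$ is fixed by $T_\phi$, it follows that
\[
|M_nf-Pf|\leq\frac2n\|v\|_\infty+M_n|r_1|+\delta\qquad\text{a.e.}
\]
By Lemma~\ref{lem:max}, the set $\{\limsup_n|M_nf-Pf|>2s\}$ has measure at most $B\delta/s$. Letting $\delta\to0$ and then $s\to0$ shows that $M_nf\to Pf$ a.e. In the setting of Theorem~\ref{thm:mean}, we have $X\subseteq Z$ and $T=P|_X$, which gives the last claim.
\end{proof}

\begin{remark}
In \cite[Section~6]{KP} it is asked whether \ref{I1} and \ref{I2} are instances of a common condition. One such condition is that $T'_\phi w\leq w$ for some $w\in L^\infty$ with $w>0$ a.e.

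Under \ref{I1}, take $w=1$. Under \ref{I2}, we have $c\leq(T'_\phi)^n1\leq A$. Put $w_k=\inf_{n\geq k}(T'_\phi)^n1$ and $w=\sup_kw_k$. Positivity gives $T'_\phi w_k\leq w_{k+1}\leq w$, and monotone convergence in \eqref{eq:assoc} gives $T'_\phi w\leq w$.

Together with \eqref{eq:pmb}, this condition suffices for Theorem~\ref{thm:pointwise}. Indeed, integrating \eqref{eq:garsia} against $w\,d\mu$ proves the inequality of Lemma~\ref{lem:max} with $w\,d\mu$ on the left and $B=\|w\|_\infty$, and $w\,d\mu$ has the same null sets as $\mu$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{BS}
C.~Bennett and R.~Sharpley, \emph{Interpolation of Operators}, Pure and Applied Mathematics 129, Academic Press, Boston, 1988.

\bibitem{CL}
V.~Chilin and S.~Litvinov, Almost uniform and strong convergences in ergodic theorems for symmetric spaces, \emph{Acta Math. Hungar.} 157 (2019), 229--253. Numbering follows arXiv:1802.06932.

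\bibitem{DDS}
P.~G.~Dodds, T.~K.~Dodds and F.~A.~Sukochev, Banach--Saks properties in symmetric spaces of measurable operators, \emph{Studia Math.} 178 (2007), 125--166.

\bibitem{Garsia}
A.~M.~Garsia, A simple proof of E.~Hopf's maximal ergodic theorem, \emph{J. Math. Mech.} 14 (1965), 381--382.

\bibitem{KP}
T.~Kalmes and D.~Pe\v{s}a, Mean and pointwise ergodicity for composition operators on rearrangement-invariant spaces, arXiv:2510.12459 (2025).

\bibitem{Krengel}
U.~Krengel, \emph{Ergodic Theorems}, de Gruyter Studies in Mathematics 6, de Gruyter, Berlin, 1985.

\bibitem{SV}
F.~Sukochev and A.~Veksler, Mean ergodic theorem in symmetric spaces, \emph{C. R. Math. Acad. Sci. Paris} 355 (2017), 559--562.

\bibitem{Yeadon}
F.~J.~Yeadon, Ergodic theorems for semifinite von Neumann algebras.~II, \emph{Math. Proc. Cambridge Philos. Soc.} 88 (1980), 135--147.

\end{thebibliography}

\end{document}
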